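\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}

\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\C}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\K}{\mathcal K}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\n}{\mathfrak n}
\newcommand{\bas}{\mathfrak b}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\sltwo}{\mathfrak{sl}_2}
\newcommand{\GL}{\mathrm{GL}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\charac}{char}

\title{Triangularizable gradings and the intrinsic fundamental group
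of a linear category}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider connected linear categories with finite dimensional morphism
spaces over an algebraically closed field of characteristic zero. We prove
that such a category has a universal grading if and only if its group
gradings are simultaneously triangularizable. The intrinsic fundamental group
is then the Galois group of the corresponding covering. This applies to every
bound quiver without multiple arrows, for which we also obtain optimal bounds
in positive characteristic. With no hypothesis on the gradings, the intrinsic
fundamental groups of categories with finitely many objects are exactly the
countable recursively presented groups.
\end{abstract}

\section{Introduction}

The aim of this paper is to decide which linear categories have a universal
covering, so that their intrinsic fundamental group is its Galois group, and
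to find out what the fundamental group can be for the others.

C.~Cibils, M.~J.~Redondo and A.~Solotar \cite{CRS12} defined the intrinsic
fundamental group $\pi_1(\B,b_0)$ of a $k$-category $\B$ by means of the
fibre functor on Galois coverings. Their main result, Theorem~4.6 of that
paper, identifies it with the Galois group of a covering which dominates all
Galois coverings over the identity of $\B$. We call such a covering
\emph{strictly universal}. Its existence forces all the group gradings of $\B$
to be simultaneously diagonalizable, and this already fails for $k[z]/(z^3)$.
In \cite{CRS14} the same authors observed that their proof is incomplete, and
they left the statement undecided. They introduced \emph{universal gradings}
instead, which dominate the other gradings up to automorphisms of $\B$. The
group of a universal grading is always $\pi_1(\B,b_0)$, so the problem is to
know when one exists.

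Several sufficient conditions are known. Schurian generated categories have
a universal grading \cite{CRS14}. For a finite dimensional algebra whose
quiver has no multiple arrows and no oriented cycles, P.~Le~Meur constructed a
universal covering in two cases: when the characteristic is zero and there is
no double bypass \cite{LM07}, and when the algebra is monomial \cite{LM08}.
In general the fundamental groups of the presentations of an algebra
\cite{MP} can be very different from one another \cite{BC}.

Our main result, Theorem~\ref{main}, gives a necessary and sufficient
condition. Let $k$ be algebraically closed of characteristic zero, and let
$\B$ be connected with finite dimensional morphism spaces. Then
\emph{$\B$ has a universal grading if and only if each morphism space has a
complete flag which is homogeneous for every grading}. In short,
``diagonalizable'' can be weakened to ``triangularizable'', and no further.
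In particular the statement of \cite[Theorem~4.6]{CRS12} is true for these
categories. We show that it is false if either assumption on $k$ is dropped.
We do not treat base rings or infinite dimensional morphism spaces.

For gradings by abelian groups, questions of this kind concern diagonalizable
subgroups of an algebraic group, and Mostow's conjugacy theorem \cite{Mo} is
available. Gradings by non-abelian groups are not visible in the automorphism
group. Our substitute is the projection onto the structure constants of the
correct degree, which behaves like an averaging operator.
Section~\ref{prelim} introduces it, after recalling the dictionary between
gradings and coverings. In Section~\ref{reduced} we prove that the condition is
sufficient. We single out one multiplication table of $\B$, and show that it
is homogeneous for all gradings at once. This adapts the classical
normal form for orbits of unipotent groups, see \cite[Chapter~3]{CG}. In
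Section~\ref{criterion} we prove the converse. There we use the length
function of Kempf and Ness \cite{KN} and its gradient flow, see \cite{GRS},
together with Kempf's idea \cite{Ke} that instability produces a canonical
subspace.

In Section~\ref{quivers} we show that in characteristic zero \emph{every}
locally bounded category $kQ/I$ without multiple arrows has a universal
grading, and that its fundamental group is that of a suitable presentation.
Double bypasses, oriented cycles, loops and arbitrary relations are allowed.
The same holds in characteristic $p$ if $p>\ell$, where $\ell$ is the Loewy
length, or if there are no loops and $p\ge\ell-2$. Both bounds are optimal for
every $p$. The results on Schurian generated and monomial categories quoted
above need no condition on the characteristic, so they are not contained in
ours when $p$ is small.

In the last section we drop all hypotheses on the gradings, for categories
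with finitely many objects over an algebraically closed field of
characteristic zero. The fundamental group is then the limit of a finite
diagram of finitely presented groups, and the groups which occur are exactly
the countable recursively presented ones. In particular $\pi_1(\B,b_0)$ need
not be the group of any Galois covering. It may also depend on $b_0$.

\section{$k$-categories, gradings and coverings}\label{prelim}

Throughout, $k$ is a field and $\B$ is a small connected $k$-category whose
morphism spaces ${}_y\B_x$ are finite dimensional. We fix an object $b_0$,
and call $\B$ \emph{finite} if it has finitely many objects. Automorphisms of
$\B$ are $k$-linear and fix the objects. They form a group $G$.

A \emph{grading} $X$ by a group $\Gamma(X)$ is a family of decompositions
${}_y\B_x=\bigoplus_{s}X^s{}_y\B_x$ such that composition multiplies degrees.
The non-zero summands are the \emph{components} of $X$. A subspace is
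\emph{homogeneous} if it is spanned by homogeneous morphisms. A
\emph{homogeneous walk} is a sequence of non-zero homogeneous morphisms,
each traversed forwards or backwards. Its degree is the product of their
degrees or of the inverses. The grading is \emph{connected} if every element of
$\Gamma(X)$ is the degree of a closed homogeneous walk at $b_0$. This
does not depend on $b_0$.

Every grading has the same components as a connected one, with the same
degrees of closed walks at $b_0$. Indeed, choose homogeneous walks $w_x$ from
$b_0$ to $x$, with $w_{b_0}$ trivial, give a homogeneous $u\colon x\to y$ the
degree of $w_y^{-1}uw_x$, and restrict the group.

\begin{defi}[\cite{CRS14}]
Let $X$ and $Y$ be connected gradings. A \emph{morphism} $X\to Y$ is a
homomorphism $\mu\colon\Gamma(X)\to\Gamma(Y)$ which is \emph{induced} by some
$J\in G$. This means that $J$ maps each component of $X$ into a component of
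$Y$, and that $\deg_YJ(w)=\mu(\deg_Xw)$ for all closed homogeneous walks $w$ at
$b_0$. A connected grading is \emph{versal} if it has a morphism to every
connected grading, and \emph{universal} if this morphism is always unique.
\end{defi}

We use the following dictionary, see \cite{CM} and
\cite[Sections~3 and~4]{CRS14}. A connected grading $X$ gives a Galois
covering $F_X$ of $\B$ whose Galois group $\Aut_1F_X$ is $\Gamma(X)$, and every
Galois covering is isomorphic over $\B$ to some $F_X$. An automorphism $J$
induces a morphism $X\to Y$ exactly when there is a functor $H$ with
$F_YH=JF_X$. Morphisms of gradings are surjective. Finally, the fundamental
group of \cite{CRS12} is
\begin{equation}\label{pi}
\pi_1(\B,b_0)=\Bigl\{(\gamma_X)\in\prod_{X\text{ connected}}\Gamma(X)\ :\
\mu(\gamma_X)=\gamma_Y\text{ for all }\mu\colon X\to Y\Bigr\}.
\end{equation}
All endomorphisms of gradings take part in \eqref{pi}. We make no use of the
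computations by diagrams of classes of gradings in \cite{CRS10,GS}.

\begin{rem}\label{formal}
The following facts are immediate, compare \cite[Section~2]{CRS14}.
\begin{enumerate}
\item[(a)] If $U$ is universal, then $\pi_1(\B,b_0)\simeq\Aut_1F_U$ and every
endomorphism of a connected grading is the identity. We then call $F_U$ the
\emph{universal covering} of $\B$.
\item[(b)] If $V$ is versal, then $\gamma\mapsto\gamma_V$ embeds
$\pi_1(\B,b_0)$ in the subgroup of $\Gamma(V)$ fixed by all endomorphisms
of $V$.
\item[(c)] $F_U$ is strictly universal, that is, universal in the sense of
\cite{CRS12}, if and only if the identity of $\B$ induces a morphism from $U$
to every connected grading.
\end{enumerate}
\end{rem}

Let $\D$ be a decomposition of each morphism space as a direct sum of
non-zero subspaces, for instance the lines spanned by a basis. Let $\Pi(\D)$
be the groupoid on the objects of $\B$ generated by the summands, with a
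relation $C''=C'C$ whenever the composite $C'C$ has a non-zero projection on
$C''$. This groupoid is connected. Choose in it arrows $w_x\colon b_0\to x$
with $w_{b_0}=1$, and give a summand $C\subset{}_y\B_x$ the degree
$w_y^{-1}Cw_x$. We obtain a connected grading $U_\D$ by the vertex group of
$\Pi(\D)$ at $b_0$.

\begin{lem}\label{groupoid}
If $J\in G$ maps every summand of $\D$ into a component of a connected grading
$X$, then $J$ induces a morphism $U_\D\to X$.
\end{lem}

\begin{proof}
The components of $X$ are direct sums of subspaces $J(C)$. Hence
$C\mapsto\deg_XJ(C)$ respects the relations and defines a functor
$\Pi(\D)\to\Gamma(X)$. Parallel summands of the same $U_\D$-degree are equal
in $\Pi(\D)$, so $J$ maps components into components. The required
homomorphism is the restriction of the functor to the vertex group.
\end{proof}

Next we let the composition vary. Put
\[
\gl=\prod_{x,y}\End({}_y\B_x),\qquad
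M=\prod_{x,y,z}\Hom({}_z\B_y\otimes{}_y\B_x,\ {}_z\B_x).
\]
The group $\GL$ of units of $\gl$ and the Lie algebra $\gl$ act on $M$ by
\[
(gt)(u,v)=g\,t(g^{-1}u,g^{-1}v),\qquad
(ft)(u,v)=f\,t(u,v)-t(fu,v)-t(u,fv).
\]
Let $m\in M$ be the composition of $\B$. Its stabilizer is $G$, and
$\g=\{f:fm=0\}$ is the Lie algebra of \emph{derivations}. For a morphism space
$E$ we write $\g_E$ for the image of $\g$ in $\End E$. Over an algebraically
closed field, the Jordan components of an automorphism are automorphisms and
those of a derivation are derivations. The eigenspaces of a semisimple
automorphism form a grading by $k^\times$, and those of a semisimple derivation
form a grading by $k^+$.

Fix a basis $\bas$ of $\B$, that is, a basis of each morphism space. A
\emph{coordinate} is a triple $c=(u,v,w)$ of basis vectors with
$v\colon x\to y$, $u\colon y\to z$ and $w\colon x\to z$. We write $t_c$ for the
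coefficient of $w$ in $t(u,v)$. Let $d$ be a map from $\bas$ to a group. Define
a projection $P=P_d$ on $M$ by keeping the coordinates with $d(w)=d(u)d(v)$.
Define it on $\gl$ by keeping the matrix entries between basis vectors with
the same value of $d$. Thus $Pm=m$ means that $d$ defines a grading of $\B$.

\begin{lem}\label{reynolds}
If $Pt=t$, then $P(ft)=(Pf)t$ for all $f\in\gl$.
\end{lem}

\begin{proof}
The entry of $f$ from $u$ to $u'$ contributes to the coordinate $(u,v,w)$ of
$t(f\cdot,\cdot)$ only if $d(w)=d(u')d(v)$. By cancellation, $P$ keeps this
coordinate exactly when $d(u)=d(u')$. The other two terms of $ft$ are treated
in the same way.
\end{proof}

\section{Reduced bases and universal gradings}\label{reduced}

In this section $\charac k=0$. We construct a normal form for multiplication
tables under unitriangular changes of basis, and deduce that
triangularizability is sufficient for a universal grading to exist.

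Give each $u\in\bas$ an integer \emph{height} $|u|$. Let $\n\subset\gl$ consist
of the maps which send every basis vector to a combination of basis vectors of
greater height, and put $N=1+\n$. The exponential is a bijection $\n\to N$.
For every $d$, it maps the $P_d$-fixed elements of $\n$ onto the subgroup $N_d$
of $P_d$-fixed elements of $N$.

The \emph{level} of the coordinate $(u,v,w)$ is $|w|-|u|-|v|$. For $f\in\n$ and
$g\in N$, the scalars $(ft)_c$ and $(gt-t)_c$ only involve coordinates of $t$
with the same three objects as $c$ and of lower level. Well-order the triples
of objects, and order the coordinates first by their triple, then by their
level, then arbitrarily. The \emph{leading coordinate} of $t\ne0$ is the first
$c$ with $t_c\ne0$, and its \emph{leading term} is the pair $(c,t_c)$. The
group $N$ preserves leading terms. We have
\begin{equation}\label{lead}
\exp(f)t-t=\Bigl(1+\frac f{2!}+\frac{f^2}{3!}+\cdots\Bigr)(ft),
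\end{equation}
so $\exp(f)t-t$ and $ft$ are both zero or have the same leading term. The
same is true in each factor of $M$.

\begin{defi}
An element $t\in M$ is \emph{reduced at $c$} if $t_c=0$, or if there is no
$f\in\n$ such that $ft$ has leading coordinate $c$. It is \emph{reduced} if it
is reduced at every coordinate.
\end{defi}

Being reduced at $c$ only depends on the coordinates of $t$ up to $c$. Note
that the definition refers to no grading.

\begin{lem}\label{unique}
An $N$-orbit contains at most one reduced element.
\end{lem}

\begin{proof}
Suppose that $t$ and $t'=\exp(f)t$ are reduced and distinct. Let $c$ be the
leading coordinate of $t'-t$. By \eqref{lead} it is the leading coordinate of
$ft$, hence also of $ft'=\exp(f)(ft)$. Therefore $t_c=t'_c=0$, a contradiction.
\end{proof}

The next lemma is only needed when $\B$ is infinite.

\begin{lem}\label{compact}
Let $t\in M$, let $S$ be an initial segment of the coordinates, and let
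$a_c\in k$ for $c\in S$. If every finite subsystem of the equations
$(gt)_c=a_c$, $c\in S$, has a solution $g\in N_d$, then so does the whole
system.
\end{lem}

\begin{proof}
Consider finite systems of the following kind. They consist of the equations
for $c$ in a finite set $S'\subset S$, closed under passing to earlier
coordinates with the same three objects, and of equations prescribing finitely
many components ${}_yg_x$. By \eqref{lead} the solutions in $N_d$, if any, form
a coset $g_0\exp(\h)$. Here $\h$ is the vector space of $P$-fixed $f\in\n$ such
that $ft$ vanishes on $S'$ and the components of $f$ in question vanish.

Suppose that some components have been prescribed and that all the resulting
finite systems are solvable. On the solutions of one system, a further
component ranges over a coset of a group $\exp(\h')$, where $\h'$ is a
finite dimensional vector space. These cosets form a downward directed family,
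so one with $\dim\h'$ minimal is contained in all the others. Hence this
component can be prescribed too, keeping all finite systems solvable. By
transfinite induction we prescribe all components. Each equation involves at
most three of them, so we obtain a solution.
\end{proof}

\begin{lem}\label{exists}
If $P_dt=t$, then $N_dt$ contains a reduced element.
\end{lem}

\begin{proof}
We define scalars $a_c$ by transfinite recursion, so that for each $c$ some
element of $N_dt$ has coordinates $a_{c'}$ for all $c'\le c$ and is reduced at
$c$. Suppose this is done before $c$. Lemma~\ref{compact} gives $t'\in N_dt$
with $t'_{c'}=a_{c'}$ for $c'<c$. Note that $Pt'=t'$. If $t'$ is reduced at $c$,
put $a_c=t'_c$.

Otherwise $t'_c\ne0$, so $P$ keeps the coordinate $c$, and some $ft'$ with
$f\in\n$ has leading coordinate $c$. By Lemma~\ref{reynolds},
$(Pf)t'=P(ft')$ has leading coordinate $c$ as well. By \eqref{lead}, for a
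suitable $\lambda\in k$ the element $\exp(\lambda Pf)t'\in N_dt$ agrees with
$t'$ before $c$ and vanishes at $c$. Put $a_c=0$.

Finally Lemma~\ref{compact} gives an element of $N_dt$ with all the coordinates
$a_c$, and it is reduced.
\end{proof}

Call a grading $X$ \emph{adapted} if some basis $g\bas$ with $g\in N$ consists
of $X$-homogeneous morphisms.

\begin{pro}\label{basis}
There is a basis $\bas^*=g\bas$, with $g\in N$, having the following property.
For every adapted grading $X$ there is an automorphism $J\in N$ of $\B$ such
that $J\bas^*$ consists of $X$-homogeneous morphisms.
\end{pro}

\begin{proof}
Lemma~\ref{exists} with $d$ trivial gives $g_0\in N$ such that $g_0m$ is
reduced. Put $\bas^*=g_0^{-1}\bas$. Let $X$ be adapted, choose $g_1\in N$ with
$g_1^{-1}\bas$ homogeneous, and put $d(u)=\deg_Xg_1^{-1}u$. Then $g_1m$ is fixed
by $P_d$. By Lemma~\ref{exists}, after multiplying $g_1$ on the left by an
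element of $N_d$, we may assume that $g_1m$ is reduced. The basis
$g_1^{-1}\bas$ is still homogeneous. Now $g_1m=g_0m$ by Lemma~\ref{unique}. So
$J=g_1^{-1}g_0$ is an automorphism, and $J\bas^*=g_1^{-1}\bas$.
\end{proof}

\begin{defi}
The gradings of $\B$ are \emph{simultaneously triangularizable} if each morphism
space has a complete flag whose members are homogeneous for every grading. Such
a flag is \emph{characteristic} if it is also stable under $G$.
\end{defi}

\begin{thm}\label{sufficient}
Let $k$ be a field of characteristic zero. If every morphism space of $\B$ has
a characteristic flag, then $\B$ has a universal grading $U$, and
$\pi_1(\B,b)\simeq\Aut_1F_U$ for every object $b$.
\end{thm}

\begin{proof}
In a morphism space with flag $F^0\supset F^1\supset\cdots$, choose one basis
vector in each $F^i\setminus F^{i+1}$ and give it height $i$. Every grading is
adapted. Let $U=U_{\bas^*}$, with $\bas^*$ as in Proposition~\ref{basis}. By
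Lemma~\ref{groupoid}, $U$ is versal.

Let $J$ be any automorphism inducing a morphism $U\to X$. If $u\in\bas^*$ lies
in $F^i\setminus F^{i+1}$, then so does $J(u)$, and $J(u)$ is $X$-homogeneous.
Its degree is that of the graded line $F^i/F^{i+1}$, which does not depend
on $J$. Every element of $\Gamma(U)$ is the degree of a closed walk made of
elements of $\bas^*$, so the morphism is unique.

Hence $\pi_1(\B,b_0)$ is the vertex group of $\Pi(\bas^*)$ at $b_0$. This
connected groupoid does not depend on the base object.
\end{proof}

\begin{lem}\label{characteristic}
Let $k$ be algebraically closed of characteristic zero. If the gradings of $\B$
are simultaneously triangularizable, then every morphism space has a
characteristic flag.
\end{lem}

\begin{proof}
Let $E$ be a non-zero quotient of a morphism space by a $G$-stable subspace
which is homogeneous for all gradings. By induction it suffices to find a line
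in $E$ with these two properties. The gradings are simultaneously
triangularizable on $E$, so some non-zero vector is homogeneous for all of them.
Such vectors are the common eigenvectors of the projections onto components.
They therefore fill finitely many independent subspaces $E_1,\dots,E_r$, which
$G$ permutes.

Let $J=J_sJ_u$ be the Jordan decomposition of $J\in G$. As $J_s$ defines a
grading, it is a scalar on each $E_i$. Some power of $J_u$ preserves each
$E_i$, hence so do $\log J_u$ and $J_u$. Thus $G$ preserves $E_1$, and its image
in $\mathrm{PGL}(E_1)$ consists of unipotent elements. By Kolchin's theorem this
image lies in a Borel subgroup, so $G$ stabilizes a line of $E_1$.
\end{proof}

\section{Derivations and the existence criterion}\label{criterion}

We now prove the converse of Theorem~\ref{sufficient}. The difficulty is to
find one flag which is both stable under the derivations and homogeneous for a
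given non-abelian grading. We do this first over $\mathbb C$.

For the next two lemmas, $\B$ is a finite $\mathbb C$-category, not necessarily
connected, with a grading $X$. For each morphism space $E$, let
$\A_E\subset\End E$ be the algebra generated by $\g_E$ and the projections onto
the components of $X$. Choose a composition series $F^0\supset F^1\supset\cdots$
of the $\A_E$-module $E$ and a homogeneous basis compatible with it. Give
height $i$ to the basis vectors in $F^i\setminus F^{i+1}$, and let $P$ be the
projection attached to their degrees. A \emph{block} is the span of the basis
vectors of one height in one morphism space.

Every $f\in\g$ is a sum $\bar f+f'$, where $\bar f$ preserves the blocks and
$f'\in\n$. No block has a proper non-zero homogeneous subspace stable under
all the $\bar f$. Put
\[
M^0=\{t\in M: Pt=t\text{ and }\bar ft=0\text{ for all }f\in\g\}.
\]

\begin{lem}\label{metric}
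There are Hermitian inner products on the morphism spaces such that distinct
blocks are orthogonal, distinct components of $X$ are orthogonal, and the
adjoint $\bar f^*$ annihilates $M^0$ for every $f\in\g$.
\end{lem}

\begin{proof}
Since $P$ and the $\bar f$ preserve blocks, $M^0$ has a basis $t_1,\dots,t_r$
in which each $t_j$ lies in a single space $\Hom(W\otimes W',W'')$, where
$W,W',W''$ are blocks. Let $\mathcal S$ be the manifold of families
$h=(h_W)$ of inner products on the blocks, each of determinant one in our
basis. It is a symmetric space of non-positive curvature. The tangent vectors
at $h$ are the families $\phi$ of traceless self-adjoint operators on the
blocks, with the trace form as metric. The geodesics are
$s\mapsto h(e^{s\phi}\cdot,e^{s\phi}\cdot)$. Put
\[
\Psi(h)=\sum_j\log\|t_j\|_h,\qquad\text{so that}\qquad
d\Psi_h(\phi)=\sum_j\frac{\langle\phi t_j,t_j\rangle}{\|t_j\|^2}.
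\]
Along a geodesic each $\|t_j\|^2$ is a positive combination of exponentials,
so $\Psi$ is convex. Its gradient is bounded, so its downward gradient flow is
defined for all times. By convexity and the first variation formula, the
distance between two flow lines does not increase.

Let $\mathcal S_X$ be the closed submanifold where distinct components of $X$
are orthogonal. At its points $P$ is an orthogonal projection, both on $M$ and
on tangent vectors, and $\phi$ is tangent to $\mathcal S_X$ exactly when
$P\phi=\phi$. By Lemma~\ref{reynolds},
$\langle\phi t_j,t_j\rangle=\langle P(\phi t_j),t_j\rangle
=\langle(P\phi)t_j,t_j\rangle$. So the gradient is tangent to $\mathcal S_X$,
and a flow line $h^\tau$ starting in $\mathcal S_X$ stays there.

We claim that this flow line is bounded. For $f\in\g$, the map $g=\exp\bar f$
acts isometrically on $\mathcal S$ by pulling back the inner products and
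rescaling them to determinant one. As $gt_j=t_j$, this changes $\Psi$ by a
constant, so $g$ maps flow lines to flow lines. Hence $h^\tau$ stays at bounded
distance from its image, and there is a constant $C_g$ with
\[
h^\tau_W(ga,ga)\le C_g\,h^\tau_W(a,a)\qquad(a\in W,\ \tau\ge0).
\]
Suppose that $h^\tau_W$ is unbounded for some block $W$. Divide it by its
trace in our basis. Along a sequence of times, the result converges to a
non-zero degenerate semidefinite form. The kernel of that form is a proper
non-zero subspace of $W$. It is homogeneous because distinct components are
orthogonal. By the inequality it is stable under every $\exp\bar f$, hence
under every $\bar f$. This is impossible, and the claim is proved.

A bounded flow line accumulates at a critical point $h\in\mathcal S_X$. At this
point take $\phi=[\bar f,\bar f^*]$. Since $\bar ft_j=0$, we get
$0=d\Psi_h(\phi)=\sum_j\|\bar f^*t_j\|^2/\|t_j\|^2$.
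\end{proof}

\begin{lem}\label{split}
There is $g\in N$ with $Pg=g$ and $gm\in M^0$.
\end{lem}

\begin{proof}
Replacing $m$ by $gm$ conjugates $\g$ by $g$ and leaves the $\bar f$ unchanged.
If $Pg=g$, it also preserves the equality $Pm=m$. Write $t_j$ now for the part
of level $j$ of any $t\in M$, and use the inner products of
Lemma~\ref{metric}. By induction on $n$, assume that $m_j\in M^0$ for $j<n$. Put
\[
Z=\{\phi\in\n:(\phi m)_j=0\text{ for }j<n\},\qquad
T=\{(\phi m)_n:\phi\in Z\}.
\]
These spaces only depend on $m'=\sum_{j<n}m_j$, since $\n$ raises levels. They
are stable under $P$ by Lemma~\ref{reynolds}. If $\psi$ preserves the blocks and
$\psi m'=0$, then $\psi(\phi m')=[\psi,\phi]m'$, so $\psi T\subset T$. This
applies to $\psi=\bar f^*$. Hence $T^\perp$ is stable under every $\bar f$.

The orthogonal projection of $m_n$ on $T$ is fixed by $P$. So it equals
$(\phi m)_n$ for some $\phi\in Z$ with $P\phi=\phi$. Replacing $m$ by
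$\exp(-\phi)m$ keeps $m'$ and makes $m_n\in T^\perp$.

Now let $f=\bar f+f'$ be a derivation. In levels $j<n$ the equation $fm=0$ says
that $f'\in Z$. In level $n$ it says that
$\bar fm_n=-(f'm)_n\in T^\perp\cap T=0$. Thus $m_n\in M^0$.
\end{proof}

\begin{pro}\label{levi}
Let $\B$ be a finite category, not necessarily connected, over a field of
characteristic zero. Let $X$ be a grading and $E$ a morphism space, and define
$\A_E$ as above. If $\g_E$ is solvable, then its nilpotent elements act by zero
on the composition factors of the $\A_E$-module $E$.
\end{pro}

\begin{proof}
The assertion is that a given nilpotent element lies in the radical of $\A_E$.
This is unaffected by field extensions, and the data are defined over a
finitely generated field. So we may assume that $k=\mathbb C$.

By Lemma~\ref{split} we may assume that $m\in M^0$. By Lemma~\ref{metric} each
$\bar f^*$ is then a derivation, and it preserves the blocks. Hence the
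operators $\bar f|_E$ form a Lie algebra which is closed under adjoints. It is
a quotient of $\g_E$, so it is solvable. Being completely reducible, it is
diagonalizable by Lie's theorem. If $f|_E$ is nilpotent, then $\bar f|_E$ is
nilpotent, and therefore zero.
\end{proof}

We can now prove our main result.

\begin{thm}\label{main}
Let $k$ be an algebraically closed field of characteristic zero, and let $\B$ be
a connected $k$-category with finite dimensional morphism spaces. The following
are equivalent.
\begin{enumerate}
\item[(1)] The gradings of $\B$ are simultaneously triangularizable.
\item[(2)] $\B$ has a universal grading $U$.
\item[(3)] $\B$ has a versal grading, and $\g_E$ is solvable for every morphism
space $E$.
\end{enumerate}
In this case $\pi_1(\B,b)\simeq\Aut_1F_U$ for every object $b$.
\end{thm}

\begin{proof}
Lemma~\ref{characteristic} and Theorem~\ref{sufficient} show that (1) implies
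(2) and the last statement. Below we use that $\g$ is an inverse limit of
finite dimensional spaces, hence linearly compact.

\smallskip
\noindent(2)$\Rightarrow$(3). Suppose that some $\g_E$ is not solvable. Then it
contains a copy of $\sltwo$, which we lift to $\g$ as follows. By linear
compactness and Zorn's lemma there is a minimal closed subalgebra $\h\subset\g$
whose image in $\End E$ is this copy. Restrict $\h$ to any finite set of
morphism spaces containing $E$. By Levi's theorem the restriction has a
subalgebra mapping isomorphically onto $\sltwo$, and by minimality this
subalgebra is the whole restriction. Hence $\h\simeq\sltwo$.

The weight spaces of $\h$ form a $\mathbb Z$-grading of $\B$. As $E$ has two
distinct weights, some closed walk at $b_0$ has non-zero degree. For standard
generators $e,f$ of $\h$, the automorphism $\exp(e)\exp(-f)\exp(e)$ changes the
sign of all weights. So it induces a non-trivial endomorphism of the
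associated connected grading, contrary to Remark~\ref{formal}(a).

\smallskip
\noindent(3)$\Rightarrow$(1). Let $V$ be versal. Given any grading, some
automorphism maps each component of $V$ into one of its components. In
particular every semisimple automorphism is conjugate in $G$ to an element of
the group $D$ of automorphisms which are scalar on each component of $V$.

Fix a morphism space $E$. By linear compactness there is a finite full
subcategory $\B'$ containing $E$ whose derivations have image exactly $\g_E$ in
$\End E$. Let $G_E$ be the image in $\GL(E)$ of the automorphism group of $\B'$.
It is an algebraic group with Lie algebra $\g_E$, and it contains the image of
$G$. Its identity component $G_E^0$ is solvable. So
$\g_E=\mathfrak t\oplus\mathfrak r$, where $\mathfrak t$ is the Lie algebra of a
maximal torus and $\mathfrak r$ consists of nilpotent elements.

Choose an element of $\mathfrak t$ which separates the weights of $E$. It is the
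restriction of a semisimple derivation of $\B$, and that derivation defines a
grading. After conjugating $\mathfrak t$ by an element of $G$, we may thus assume
that $\mathfrak t$ acts by scalars on each component of $V$ in $E$. Apply
Proposition~\ref{levi} to $\B'$ and $V$. Since $\mathfrak r$ acts by zero on the
composition factors, every homogeneous line in a factor is a submodule. So the
factors are lines, and we obtain a complete flag of $E$ which is
$V$-homogeneous and stable under $G_E^0$. It is also stable under $D$.

The unipotent elements of $G_E$ lie in $G_E^0$. Hence the image of $G$ in the
finite group $G_E/G_E^0$ is a union of conjugates of the image of $D$. A finite
group is never a union of conjugates of a proper subgroup, so the two images
coincide. The flag is therefore stable under $G$. It is then homogeneous for
every transform of $V$ by an automorphism, and so for every grading.
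\end{proof}

\begin{cor}\label{strict}
Let $k$ and $\B$ be as in Theorem~\ref{main}. If $\B$ has a strictly universal
covering $F$, then $\pi_1(\B,b_0)\simeq\Aut_1F$.
\end{cor}

\begin{proof}
Write $F=F_V$. A $V$-homogeneous basis is homogeneous for all gradings, so
there is a universal grading $U$. There are morphisms $U\to V\to U$. The first
is surjective and the composite is the identity, so
$\Gamma(U)\simeq\Gamma(V)$.
\end{proof}

Neither assumption on $k$ can be omitted from Theorem~\ref{main} or from the
corollary. In the next two examples $\B$ has one object and a strictly
universal covering with non-trivial group, but $\pi_1(\B,b_0)=1$.

\begin{exa}
Let $k$ be algebraically closed of characteristic $2$, and let
$\B=kC_3\simeq k^3$, with $C_3=\langle z\rangle$. In any grading, let $u\ne0$ be
homogeneous of degree $s\ne1$. The elements $1,u,u^2,u^3$ are non-zero and
dependent, so $s$ has order $2$ or $3$. Squaring is bijective on every
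subalgebra of $k^3$. So $s^2=1$ would give $u^2=v^2$ with $v$ of degree $1$, and
then $u=v$, which is absurd. Hence $1,u,u^2$ is a basis and $u^3$ is a scalar.
The three coordinates of $u$ are the cube roots of this scalar, so $u$ is a
multiple of $z$ or of $z^2$.

Thus the $C_3$-grading gives a strictly universal covering. The automorphism
$z\mapsto z^{-1}$ inverts its group, so $\pi_1=1$ by Remark~\ref{formal}(b).
\end{exa}

\begin{exa}
Let $L=\mathbb Q(z_1,z_2,z_3,z_4)$, let $k$ be the fixed field of the
alternating group $A_4$, and let $\B=L$. In any grading the component of degree
$1$ is a subfield $K$, and the other components are $K$-lines. A homogeneous
element has a power in $K$. The only roots of unity in $L$ are $\pm1$, so
$\mathrm{Gal}(L/K)$ acts on the components by signs. Hence this group lies in
the Klein subgroup of $A_4$, and the components are its eigenspaces.

Thus the eigenspaces of the Klein group give a strictly universal covering
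with group $C_2\times C_2$. An element of order $3$ of $A_4$ permutes the three
non-trivial degrees cyclically, so $\pi_1=1$.
\end{exa}

\section{Bound quivers without multiple arrows}\label{quivers}

In this section $k$ is any field, $Q$ is a connected locally finite quiver, and
$I$ is an admissible ideal, so that $\B=kQ/I$ is locally bounded in the sense of
\cite{BG}. Let $R$ be the radical of $\B$. The Loewy length $\ell$ is the least
integer with $R^\ell=0$, or $\infty$ if there is none. We say that $Q$ has
\emph{no multiple arrows} if there is at most one arrow from $x$ to $y$ for all
$x$ and $y$, including $x=y$.

\begin{lem}\label{radical}
If $\charac k=0$, or $\charac k>\ell$, or $Q$ has no loops, then $R$ is
homogeneous for every grading.
\end{lem}

\begin{proof}
Only the spaces ${}_xR_x$ are in question. If there are no loops, then
${}_xR_x=\sum_{y\ne x}{}_x\B_y\,{}_y\B_x$ is homogeneous. In the other cases it
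suffices to show that a homogeneous $u\in{}_x\B_x\setminus R$ has trivial degree.
Rescale $u$ so that $u-1\in R$, and let $j\le\ell$ be minimal with
$(u-1)^j=0$. The elements $1,u,\dots,u^j$ are non-zero and dependent, so
$\deg u$ has finite order $r\le j$. As $r\ne0$ in $k$, the element
$1+u+\dots+u^{r-1}$ is invertible. Hence $v=(u^r-1)^{j-1}$ is non-zero. It is
homogeneous and $uv=v$, so $\deg u=1$.
\end{proof}

\begin{thm}\label{nomultiple}
Assume that $Q$ has no multiple arrows and that one of the following holds:
\begin{enumerate}
\item[(a)] $\charac k=0$;
\item[(b)] $\charac k=p>\ell$;
\item[(c)] $Q$ has no loops and $\charac k=p\ge\ell-2$.
\end{enumerate}
Then $\B$ has a universal grading $U$, and $\pi_1(\B,b)\simeq\Aut_1F_U$ for every
object $b$.
\end{thm}

\begin{proof}
By Lemma~\ref{radical}, each grading induces a grading on
$\bigoplus_nR^n/R^{n+1}$. The spaces ${}_y(R/R^2)_x$ have dimension at most one.
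So the class of a path of length $n$ in $R^n/R^{n+1}$ is homogeneous for every
grading, and it is rescaled by every automorphism. Choose paths whose classes
form bases of the spaces $R^n/R^{n+1}$. They form a basis of $\B$, and ordering
them by length gives characteristic flags. Theorem~\ref{sufficient} settles
case (a).

In cases (b) and (c) we have $p\ge\ell-2$. We repeat Section~\ref{reduced} for
the composition of $R$, since identities play no role in the lemmas of that
section. Take the chosen non-trivial paths as the basis and their lengths as
heights. Every grading is adapted, by the first paragraph. The composition has
no coordinates of negative level, so we may replace $M$ by the subspace where
these coordinates vanish. The remaining levels lie between $0$ and $\ell-3<p$.

Replace $\exp$ by the polynomial $e(f)=\sum_{i<p}f^i/i!$. The polynomial $e-1$
has a compositional inverse as a power series. Hence $e$ is a bijection
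$\n\to N$ which matches the $P_d$-fixed elements for every $d$. An element
$f\in\n$ acts on $M$ as $f_0-f_1-f_2$, where the $f_i$ are composition with $f$
in the three positions. These operators commute and raise the level, so any
product of $p$ of them is zero. Consequently $e(f)$ acts on $M$ as
\[
e(f_0)\,e(f_1)^{-1}e(f_2)^{-1}=e(f_0-f_1-f_2),
\]
and \eqref{lead} holds with a truncated series. Only these properties of the
exponential were used, so Proposition~\ref{basis} holds for $R$. Add the
identities to $\bas^*$, and extend each $J$ by fixing them. The proof of
Theorem~\ref{sufficient} now applies without change.
\end{proof}

An admissible presentation $kQ/I'\simeq\B$ defines a connected grading by the
group $\pi_1(Q,I')$ of \cite{MP}, see \cite{Gr}. The arrows are homogeneous for
it, and the degree of a closed walk in $Q$ is its homotopy class.

\begin{cor}\label{presentation}
Under the hypotheses of Theorem~\ref{nomultiple}, there is an admissible
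presentation $\B\simeq kQ/I_0$ with $\pi_1(\B,b_0)\simeq\pi_1(Q,I_0)$. For every
admissible presentation $\B\simeq kQ/I'$, the identity on walks induces a
surjection $\pi_1(Q,I_0)\to\pi_1(Q,I')$. Moreover, $\Hom(\pi_1(\B,b_0),k^+)$
embeds in the Hochschild--Mitchell cohomology $H^1(\B,\B)$.
\end{cor}

\begin{proof}
Every grading assigns a degree to an arrow $x\to y$, namely that of the line
${}_y(R/R^2)_x$. Automorphisms preserve these lines. So a morphism of gradings
respects the degrees of closed walks in $Q$. In particular we get a surjection
$\Gamma(U)\to\pi_1(Q,I')$ which is the identity on walks.

Choose $U$-homogeneous representatives of the arrows, and let $I_0$ be the
kernel of the resulting presentation. It is homogeneous, so all the paths in a
minimal relation have the same degree. The degree therefore defines a map
$\pi_1(Q,I_0)\to\Gamma(U)$. It is onto, since a homogeneous morphism is a
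combination of paths of its own degree, and the surjection above is its inverse.

For the last claim we argue as in \cite{PS} and \cite[Section~5]{CRS12}. A
character $\chi\colon\Gamma(U)\to k^+$ gives the derivation
$u\mapsto\chi(\deg u)u$. Suppose that it is inner. Reduction modulo $R^2$ gives
scalars $\lambda_x$ with $\chi(\deg a)=\lambda_y-\lambda_x$ for every arrow
$a\colon x\to y$. So $\chi$ vanishes on all closed walks, and $\chi=0$.
\end{proof}

The hypotheses of Theorem~\ref{nomultiple} are optimal. Suppose that $Q$ has
two parallel arrows, and let $I$ be generated by all paths of length two.
Exchanging the two arrows induces a non-trivial endomorphism of the grading by
the free group $\pi_1(Q)$, so there is no universal grading. The algebra
$k[z]/(z^p)\simeq kC_p$ in characteristic $p$ has $\ell=p$ and no versal grading
\cite{CRS14}, so the bound (b) is sharp. For (c) we use the following example,
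modelled on the one in characteristic $2$ of Geiss and de la Pe\~na \cite{GP}.

\begin{exa}
Let $\charac k=p$. Let $Q$ have vertices $x_0,\dots,x_{p-1},y,y',z$ and arrows
\[
c_i\colon x_{i-1}\to x_i\ \ (0<i<p),\qquad
\alpha_i\colon x_i\to y\ \ (0\le i<p),
\]
\[
\beta\colon y\to z,\qquad\gamma\colon y\to y',\qquad\delta\colon y'\to z.
\]
It has no oriented cycles and no multiple arrows. Put
$u_i=\alpha_ic_i\cdots c_1$, $v_0=\beta$ and $v_1=\delta\gamma$. For
$\lambda\in\{0,1\}$, let $I_\lambda$ be the ideal spanned by
\[
v_1u_i-v_0u_{i+1}\ \ (0\le i\le p-2),\qquad v_0u_0-\lambda v_1u_{p-1}.
\]
Identify $u_i$ with the monomial $S^{p-1-i}T^i$, and $v_0,v_1$ with $S,T$. The
morphisms $x_0\to z$ of $kQ/I_\lambda$ are then the forms of degree $p$ modulo
$S^p-\lambda T^p$. The longest path $v_1u_{p-1}$ is non-zero, so $\ell=p+3$.

The substitution $S\mapsto S-T$ sends $u_i$ to a sum
$u_i+\sum_{j>i}\kappa_{ij}u_j$. It is realized by the automorphism of $kQ$ given
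by $\beta\mapsto\beta-\delta\gamma$ and
$\alpha_i\mapsto\alpha_i+\sum_{j>i}\kappa_{ij}\alpha_jc_j\cdots c_{i+1}$. As
$(S-T)^p=S^p-T^p$, this automorphism carries $I_0$ to $I_1$. So
$kQ/I_0\simeq kQ/I_1$.

Give $\alpha_i$ degree $i$, give $\gamma$ degree $1$, and give the other arrows
degree $0$. This grades $kQ/I_0$ by $\mathbb Z$ and $kQ/I_1$ by $\mathbb Z/p$. In
both cases the components from $x_0$ to $y$ and from $y$ to $z$ are the lines
$ku_i$ and $kv_j$. A versal grading would therefore give an isomorphism
matching these two families of lines. But $v_0u_0=0$ in $kQ/I_0$, whereas all
the $v_ju_i$ are non-zero in $kQ/I_1$. So there is no versal grading, and here
$p=\ell-3$.
\end{exa}

\section{Fundamental group without a universal grading}\label{general}

If a finite category satisfies the conditions of Theorem~\ref{main}, then its
fundamental group is finitely presented, since $\Pi(\bas^*)$ has a finite
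presentation. Our last purpose is to describe the fundamental groups of all
finite categories.

The next lemma uses Richardson's tangent space argument \cite{Ri}. For algebras
graded by a fixed group with fixed support, it is due to Hindi and Sch\"utzer
\cite[Theorem~9.10]{HS}.

\begin{lem}\label{finite}
Let $\B$ be finite and let $k$ be algebraically closed of characteristic zero.
Up to automorphisms, only finitely many decompositions of $\B$ arise as the
components of a grading.
\end{lem}

\begin{proof}
Fix a basis $\bas$, and let $O$ be the orbit of $m$ under $\GL$. Every grading has
a homogeneous basis $g^{-1}\bas$, and then $gm\in O\cap P_dM$, where $d$ records
the degrees. Only finitely many pairs of projections $P_d$ on $M$ and $\gl$
occur. Fix one, and let $\GL_d$ be the group of $P_d$-fixed elements of $\GL$. At
a point $t$, the tangent space of $O\cap P_dM$ lies in $\gl\,t\cap P_dM$. By
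Lemma~\ref{reynolds} this is $(P_d\gl)t$, the tangent space of $\GL_d\,t$. So the
$\GL_d$-orbits in $O\cap P_dM$ are open, hence finite in number. Finally, if
$g'm=hgm$ with $h\in\GL_d$, then the automorphism $g'^{-1}hg$ matches the two
decompositions.
\end{proof}

\begin{pro}\label{limit}
Under the same hypotheses, there are connected gradings $U_1,\dots,U_r$ with
finitely presented groups, and with finitely many morphisms between them, such
that
\[
\pi_1(\B,b_0)\simeq\Bigl\{(\gamma_i)\in\prod_i\Gamma(U_i):
\mu(\gamma_i)=\gamma_j\text{ for all }\mu\colon U_i\to U_j\Bigr\}.
\]
\end{pro}

\begin{proof}
Let $\D_1,\dots,\D_r$ represent the decompositions of Lemma~\ref{finite}, and put
$U_i=U_{\D_i}$. A morphism $U_i\to U_j$ is determined by a map between the finite
sets of summands, so there are finitely many. For each connected $X$, choose an
index $i(X)$ and $J_X\in G$ carrying $\D_{i(X)}$ to the components of $X$. By
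Lemma~\ref{groupoid}, $J_X$ induces a morphism $\kappa_X\colon U_{i(X)}\to X$.

If $J$ induces $\mu\colon X\to Y$, then $J_Y^{-1}JJ_X$ induces a morphism
$\mu'\colon U_{i(X)}\to U_{i(Y)}$ with $\kappa_Y\mu'=\mu\kappa_X$. Hence a
compatible tuple $(\gamma_i)$ extends uniquely to an element of \eqref{pi}, by
$\gamma_X=\kappa_X(\gamma_{i(X)})$.
\end{proof}

We turn to the construction of examples. Let $\Lambda$ be a finitely presented
group with finitely generated subgroups $L_1$ and $L_2$. Choose a finite
connected simplicial complex with a vertex $\omega$ and fundamental group
$\Lambda$, together with two connected subcomplexes containing $\omega$ whose
fundamental groups have images $L_1$ and $L_2$. Let $\Omega$, $\Omega_1$ and
$\Omega_2$ be their posets of simplices. For $i=1,2$, let $\K_i$ be the category
with two objects $s,t$ and two arrows $\alpha_i,\beta_i\colon s\to t$. Let $\C$
be the full subcategory of $\Omega\times\K_1\times\K_2$ on the objects
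\[
(q,t,t)\ \ (q\in\Omega),\quad(q,s,t)\ \ (q\in\Omega_1),\quad
(q,t,s)\ \ (q\in\Omega_2),\quad(\omega,s,s).
\]
Put $\B=k\C$, $b_0=(\omega,s,s)$ and $b_1=(\omega,t,t)$.

\begin{pro}\label{realize}
Over any field, $\pi_1(\B,b_0)\simeq L_1\cap L_2$ and
$\pi_1(\B,b_1)\simeq\Lambda$.
\end{pro}

\begin{proof}
Call a morphism of $\C$ \emph{horizontal} if its $\K_1$ and $\K_2$ components are
identities. A horizontal morphism spans its morphism space. So it is
homogeneous for all gradings and is rescaled by all automorphisms. Put
$E_i=k\alpha_i\oplus k\beta_i$.

\emph{A versal grading.} Fix a grading. A vector $v\in E_1$ gives a morphism
$(q,s,t)\to(q,t,t)$ for each $q\in\Omega_1$. Composing with horizontal morphisms
shows that its homogeneity does not depend on $q$, since $\Omega_1$ is connected.
The same holds for $E_2$. Next, ${}_{b_1}\B_{b_0}=E_1\otimes E_2$ is a tensor
product of graded spaces in two ways, through $(\omega,s,t)$ and through
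$(\omega,t,s)$. A non-zero tensor $v_1\otimes v_2$ is homogeneous exactly when both
its factors are. Hence all the copies of $E_i$ have the same homogeneous
vectors. So an automorphism coming from $\GL(E_1)\times\GL(E_2)$ takes the basis
$\C$ to a homogeneous basis. By Lemma~\ref{groupoid}, $V=U_\C$ is versal, for
either base object.

The groupoid $\Pi(\C)$ is generated by the horizontal morphisms and the copies of
the $\alpha_i$ and $\beta_i$. The relations are those among horizontal morphisms,
and the commutative squares of the product category. Use the $\alpha_i$ to
identify each object over $q$ with $(q,t,t)$, and put
$\xi_i=\beta_i\alpha_i^{-1}$. The vertex group at $b_1$ is then
\[
\Gamma=\langle\Lambda,\xi_1,\xi_2\mid
[\xi_1,L_1]=[\xi_2,L_2]=[\xi_1,\xi_2]=1\rangle.
\]
The vertex group at $b_0$ is $\rho_0^{-1}\Gamma\rho_0$, where
$\rho_0=\alpha_1\otimes\alpha_2$.

\emph{Upper bounds.} Let $\sigma_i$ be the automorphism exchanging $\alpha_i$ and
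$\beta_i$. It inverts $\xi_i$, fixes the other generators of $\Gamma$, and sends
$\rho_0$ to $\xi_i\rho_0$. Put $\tau=\xi_1^{-1}\sigma_1$, and let
$A=\langle\Lambda,\xi_2\mid[\xi_2,L_2]=1\rangle$ and
$C=\langle L_1,\xi_2\rangle\subset A$. Comparing presentations gives
\[
\Gamma\rtimes\langle\sigma_1\rangle=
(A\times\langle\sigma_1\rangle)*_C(C\times\langle\tau\rangle).
\]
Neither $\sigma_1$ nor $\tau$ is conjugate into $C$, as they lie outside $\Gamma$.
So each fixes a single vertex of the Bass--Serre tree \cite{Se}, and their
centralizers in $\Gamma$ are $A$ and $C$ respectively.

If $g\in\Gamma$ is fixed by both $\sigma_i$, it follows that
$g\in\langle\Lambda,\xi_2\rangle\cap\langle\Lambda,\xi_1\rangle$. If
$\rho_0^{-1}g\rho_0$ is fixed by both, then $g$ commutes with each
$\xi_i^{-1}\sigma_i$, so $g\in\langle L_1,\xi_2\rangle\cap\langle L_2,\xi_1\rangle$.
Apply the retractions of $\Gamma$ which kill $\xi_1$ or $\xi_2$. They show that the
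first intersection is $\Lambda$ and the second is $L_1\cap L_2$. By
Remark~\ref{formal}(b), $\pi_1(\B,b_1)$ and $\pi_1(\B,b_0)$ embed in these two
groups.

\emph{Lower bounds.} Represent $g\in\Lambda$ by a closed horizontal walk $w$ at
$b_1$. For every $X$, the element $\deg_Xw$ only depends on $g$. These elements
form a family in $\pi_1(\B,b_1)$ whose value at $V$ is $g$.

Now let $g\in L_1\cap L_2$. For each $X$ put $\gamma_X=\deg_X(\rho^{-1}w\rho)$,
where $\rho=v_1\otimes v_2$ is non-zero and homogeneous. As $g\in L_1$, we can
take $w$ in $\Omega_1$, and then it has a copy $w'$ at $(\omega,s,t)$. The
commutative squares give $\deg_X(v_1^{-1}wv_1)=\deg_Xw'$, so $\gamma_X$ does not
depend on $v_1$. As $g\in L_2$, it does not depend on $v_2$ either. The tensors
$v_1\otimes v_2$ are the composites through $(\omega,s,t)$, so automorphisms permute
them. Hence $(\gamma_X)\in\pi_1(\B,b_0)$, and $\gamma_V=\rho_0^{-1}g\rho_0$.
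\end{proof}

A countable group is \emph{recursively presented} if it has a presentation with
generators $g_1,g_2,\dots$ and a recursively enumerable set of relators.

\begin{thm}\label{range}
Let $k$ be algebraically closed of characteristic zero. A group is isomorphic to
$\pi_1(\B,b_0)$ for some finite connected $k$-category $\B$ if and only if it is
countable and recursively presented.
\end{thm}

\begin{proof}
By Proposition~\ref{limit}, $\pi_1(\B,b_0)$ is the subgroup of a finitely
presented group on which finitely many pairs of homomorphisms to finitely
presented groups agree. The words representing its elements can be recursively
enumerated, and so can the relations among them.

Conversely, let $K$ be countable and recursively presented. The embedding of
Higman, Neumann and Neumann \cite[IV.3]{LS} places $K$ in a recursively presented
group $L$ with two generators, so that the $g_i$ are a computable sequence of
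words. Then $L*_KL$ is finitely generated and recursively presented. By Higman's
theorem \cite{Hi}, every such group embeds in a finitely presented group
$\Lambda$. The two copies $L_1,L_2$ of $L$ in $\Lambda$ intersect in $K$, and
Proposition~\ref{realize} applies.
\end{proof}

\begin{rem}
The group of a Galois covering of a finite category is finitely generated. So if
$\pi_1(\B,b_0)$ is free abelian of infinite rank, it is the group of no Galois
covering. In that case $\Hom(\pi_1(\B,b_0),k^+)$ is infinite dimensional and
cannot embed in $H^1(\B,\B)$, although all the endomorphism algebras of $k\C$ are
equal to $k$. Taking $L_1=L_2=1$ gives a connected category whose fundamental
group is trivial at one object and is any prescribed finitely presented group at
another. Thus the hypotheses on coverings cannot be removed from Corollaries~4.7
and~5.11 of \cite{CRS12}.
\end{rem}

\end{document}
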